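\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\M{\mathrm{M}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Cay{\mathrm{Cay}}
\newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}} \newcommand\PSL{\mathrm{PSL}} \newcommand\PSU{\mathrm{PSU}}
\newcommand\Cy{\mathbf{C}} \newcommand\K{\mathsf{K}}
\newcommand\Ga{\Gamma} \newcommand\ZZ{\mathbb{Z}}
\newcommand\ov{\overline} \newcommand\la{\langle} \newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Two-geodesic transitive graphs: a short proof]
{A short proof of the classification of two-geodesic transitive graphs of order $p^n$ with $n\leq3$}
\author{Claude}
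\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C25, 20B15, 20B25}

\begin{abstract}
An arc transitive graph is \emph{$2$-geodesic transitive} if any two of its directed induced paths of length $2$ are equivalent under an automorphism. Huang, Feng, Zhou and Yin determined these graphs when the order is $p$, $p^2$ or $p^3$ for a prime $p$. We give a short proof of their full classification. It treats all odd primes alike, needs no computer, and uses neither the maximal subgroups of $\PGL(2,p)$ and $\PGL(3,p)$ nor any earlier classification of graphs. Its only deep ingredient is Guralnick's theorem on simple groups of prime-power degree. The main tool is an automorphism that reverses a $2$-geodesic.
\end{abstract}

\maketitle

\noindent{\small\textsc{Keywords.} $2$-geodesic transitive graph, normal Cayley graph, extraspecial group}

\section{Introduction}

Graphs in this paper are finite, simple, undirected and connected. An \emph{arc} of a graph $\Ga$ is an edge with a direction, and a \emph{$2$-arc} is a triple $(u,v,w)$ of distinct vertices in which $u$ and $w$ are neighbours of $v$. A $2$-arc whose ends are non-adjacent is a \emph{$2$-geodesic}. We call $\Ga$ \emph{arc transitive} if its arcs form one orbit of the automorphism group $\Aut(\Ga)$. An arc transitive graph is \emph{$2$-arc transitive}, or \emph{$2$-geodesic transitive}, if $\Aut(\Ga)$ has at most one orbit on $2$-arcs, or on $2$-geodesics, respectively. The first property implies the second, and a non-complete graph with a triangle never has the first.

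Both properties have been studied for graphs of prime-power order. Li~\cite{Li} and Maru\v{s}i\v{c} and Poto\v{c}nik~\cite{MP} obtained classification results for $2$-arc transitive graphs, and circulants were dealt with in \cite{ACMX,JLW}. Jin~\cite{Jin17,Jin21} described the $2$-geodesic transitive graphs of prime-power order whose automorphism group is quasiprimitive and not of affine type, and he asked for those of affine type \cite[Problem~1.4]{Jin17}. Huang, Feng, Zhou and Yin~\cite{HFZY} answered him in dimension at most $3$.

\begin{theorem}[{\cite[Theorem 1.2]{HFZY}}]\label{thm:affine}
Suppose that a normal Cayley graph $\Ga$ on $\ZZ_p^n$, with $p$ prime and $n\leq3$, is $2$-geodesic transitive and is not $2$-arc transitive. Then $\Aut(\Ga)$ is primitive on the vertices precisely when $\Ga$ is $H(2,3)$ or $H(3,3)$.
\end{theorem}

Their main result removes all assumptions on the type of the automorphism group. We state it in two parts, and include in the first the case of prime order, which goes back to \cite{ACMX,JLW}.

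\begin{theorem}[{\cite[Theorem 1.4]{HFZY}}]\label{thm:p2}
For a prime $p$, the $2$-geodesic transitive graphs of order $p$ or $p^2$ are, up to isomorphism, exactly the following:
\begin{itemize}
\item[(1)] $\Cy_p$ $(p\geq3)$, $\K_p$, $\Cy_{p^2}$ and $\K_{p^2}$, which are $2$-arc transitive;
\item[(2)] $\K_{p[p]}$, $H(2,p)$ and $\ov{H(2,p)}$ for $p\geq3$, which are not.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{HFZY}}]\label{thm:p3}
For a prime $p$, the $2$-geodesic transitive graphs of order $p^3$ are, up to isomorphism, exactly the following:
\begin{itemize}
\item[(1)] the $2$-arc transitive graphs $\Cy_{p^3}$ and $\K_{p^3}$ and, for $p=2$, $H(3,2)$ and $\K_{4,4}$;
\item[(2)] the graphs below, none of which is $2$-arc transitive:
\begin{itemize}
\item[(i)] for $p=3$, the Schl\"afli graph and its complement;
\item[(ii)] $\K_{p^2[p]}$ and, for $p\geq3$, $\K_{p[p^2]}$;
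\item[(iii)] for $p\geq3$, $H(3,p)$;
\item[(iv)] for $p\geq3$, $\Cay(E(p^3),S_1)$ and $\Cay(E(p^3),S_2)$, where
\begin{gather*}
E(p^3)=\la a,b,c\mid a^p=b^p=c^p=[a,c]=[b,c]=1,\ [a,b]=c\ra,\\
S_1=\{a^i,b^i\mid i\in\ZZ_p^*\},\qquad
S_2=S_1\cup\{(b^jab^j)^i\mid i,j\in\ZZ_p^*\}.
\end{gather*}
\end{itemize}
\end{itemize}
Both Cayley graphs in {\rm(iv)} are normal.
\end{theorem}

The first family in (iv) is due to Huang, Feng and Zhou~\cite{HFZ}, and the second was shown to be $2$-geodesic transitive in \cite{HFZY}. For subsequent work on order $2p^n$, see \cite{PWZZ}.

The proof in \cite{HFZY} runs through the maximal subgroups of $\PGL(2,p)$ and $\PGL(3,p)$ and the $2$-transitive actions of their subgroups. It draws on the classifications mentioned above and on that of certain covers of complete graphs~\cite{DMW}, and it settles the orders $4,8,9,25$ and $27$ by a computer census. Our purpose is to prove the three theorems without any of this. Beyond textbook material we quote only Guralnick's theorem~\cite{Gur}, which is also used in \cite{HFZY} and which depends on the classification of finite simple groups.

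The saving comes mainly from one observation. In a $2$-geodesic transitive normal Cayley graph on a group $G$, each $2$-geodesic $(x,1,y)$ is reversed by an automorphism of $G$. If $G$ is elementary abelian, these automorphisms induce reflections of affine lines, and a product of two reflections is a translation. If $G$ is non-abelian of order $p^3$, they interchange $xy$ and $yx$, and this leads to an automorphism inverting every neighbour of $1$. In both cases little freedom is left for the graph.

\medskip
\noindent{\bf Remark.} Several ingredients are known, although we prove them here. Lemma~\ref{lem:normal} is a case of \cite[Lemma~5.3]{DGLP}, and Claim~1 in Lemma~\ref{lem:abelian} is a case of \cite[Theorem~1.2]{DJLP}. Lemma~\ref{lem:reduction} starts from Praeger's normal quotient method~\cite{Praeger}, takes from \cite[Section~6]{HFZY} the idea of splitting an extension by Schur multipliers, and ends with a standard product action argument (compare \cite{Jin17,Jin21}). We run that argument on the graph itself, so no quotient graphs or covers have to be classified. The new part consists chiefly of the proofs of Lemmas~\ref{lem:nonabelian} and~\ref{lem:abelian}.

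\medskip
Section~\ref{sec:prelim} contains notation and preliminary facts. Section~\ref{sec:examples} checks the classical examples and disposes of $p=2$. Normal Cayley graphs on non-abelian groups are treated in Section~\ref{sec:nonabelian}, and those on abelian groups in Section~\ref{sec:abelian}, where Theorem~\ref{thm:affine} is deduced. Section~\ref{sec:main} completes the proofs of Theorems~\ref{thm:p2} and~\ref{thm:p3}.

\section{Preliminaries}\label{sec:prelim}

We write $\ZZ_p$ for the field of $p$ elements or its additive group, and $\ZZ_p^*$ for its multiplicative group. The centre and the derived subgroup of a group $G$ are $Z(G)$ and $G'$. The cycle and the complete graph on $m$ vertices are $\Cy_m$ and $\K_m$, and $\ov\Ga$ is the complement of $\Ga$. By a \emph{complete multipartite graph} we mean a graph $\K_{m[b]}$ with $m\geq2$ parts of the same size $b\geq2$. The sets of vertices at distance $1$ and $2$ from a vertex $v$ are $\Ga(v)$ and $\Ga_2(v)$.

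The first result we quote is \cite[Theorem~1 and Corollary~2]{Gur}.

\begin{proposition}\label{prop:Gur}
Let $T$ be a non-abelian simple transitive permutation group of degree $p^e$, with $p$ prime. Then one of the following holds:
\begin{itemize}
\item[(1)] $T$ is $2$-transitive, and either $e=1$, or $T\cong\A_{p^e}$, or $T\cong\PSL(d,q)$ with $d$ prime and $p^e=(q^d-1)/(q-1)$;
\item[(2)] $T$ is $\PSU(4,2)$ acting on the $27$ lines of a cubic surface, a primitive action with subdegrees $1,10,16$.
\end{itemize}
\end{proposition}

The second combines two classical facts on Schur multipliers; see \cite[Section~33]{Asch}.

\begin{proposition}\label{prop:Schur}
Let $p$ be an odd prime, and let $T$ be a non-abelian simple group which has cyclic Sylow $p$-subgroups or is $\A_m$ with $m\geq8$. If $Y$ is a finite perfect group, $C\leq Z(Y)$ and $Y/C\cong T$, then $p$ does not divide $|C|$.
\end{proposition}

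\begin{lemma}\label{lem:split}
Let $p$ be an odd prime and let $N$ be a normal subgroup of order $p$ or $p^2$ of a group $X$. If $T=X/N$ is non-abelian simple and has a transitive action of degree $p$ or $p^2$, then $X=N\times X'$.
\end{lemma}

\begin{proof}
We first check that Proposition~\ref{prop:Schur} applies to $T$. In degree $p$ the Sylow $p$-subgroups have order $p$, and $\A_{p^2}$ is covered since $p^2\geq9$. By Proposition~\ref{prop:Gur}, there remains $\PSL(d,q)$ with $d$ prime and $p^2=1+q+\cdots+q^{d-1}$. If $q\equiv1\pmod p$, then $q>p$ and $p\mid d$, so the right-hand side exceeds $p^2$. Hence $q$ has order $d$ modulo $p$, and a Singer cycle, which is cyclic of order $q^d-1$, contains a Sylow $p$-subgroup of $\GL(d,q)$.

As $N$ is abelian, $T$ acts on it by conjugation, and $\Aut(N)$ is abelian or $\GL(2,p)$. A non-trivial action would embed $T$ in $\SL(2,p)$. This is impossible, because the $2$-transitive group $T$ has even order while the only involution of $\SL(2,p)$ is central. So $N\leq Z(X)$. Now $X=NX'$ shows that $X'$ is perfect and $X'/(N\cap X')\cong T$. Proposition~\ref{prop:Schur} gives $N\cap X'=1$.
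\end{proof}

\begin{lemma}\label{lem:normal}
Let $\Ga$ be a $2$-geodesic transitive graph of odd order which is not complete multipartite, and let $N$ be an intransitive normal subgroup of $\Aut(\Ga)$. Then vertices at distance $1$ or $2$ lie in different $N$-orbits, and $N$ is semiregular.
\end{lemma}

\begin{proof}
The $N$-orbits are permuted by $\Aut(\Ga)$. If one edge lay inside an orbit then every edge would, and $N$ would be transitive. Suppose that one pair of vertices at distance $2$, and hence every such pair, lies inside an orbit.

If $\Ga$ has no triangle, then every walk of even length has its ends in one orbit. A regular graph of odd order and positive valency is not bipartite, so any two vertices are joined by such a walk, a contradiction. Thus every edge is in a triangle. Suppose that $(u_0,u_1,u_2,u_3)$ is a path between vertices at distance $3$, and let $w$ be a common neighbour of $u_1$ and $u_2$. Then $w$ is non-adjacent to one of $u_0,u_3$, say to $u_0$. The adjacent vertices $w$ and $u_2$ are now both in the orbit of $u_0$, a contradiction. So $\Ga$ has diameter $2$, and two vertices are adjacent exactly when their orbits differ. This makes $\Ga$ complete multipartite, contrary to hypothesis.

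The neighbours of a vertex $v$ therefore lie in distinct orbits, and $N_v$ fixes each of them. By connectedness, $N_v=1$.
\end{proof}

Let $S=S^{-1}$ be a generating subset of a group $G$ with $1\notin S$. In the \emph{Cayley graph} $\Cay(G,S)$, two elements $x,y$ of $G$ are adjacent when $xy^{-1}\in S$. We identify $G$ with its group of right translations, and call the Cayley graph \emph{normal} if $G$ is normal in its automorphism group. A graph whose automorphism group has a regular normal subgroup $G$ is a normal Cayley graph on $G$. The stabilizer of the vertex $1$ is then the group $\Aut(G,S)$ of automorphisms of $G$ preserving $S$, since it acts on the vertices as it acts on $G$ by conjugation.

Call $(x,y)\in S\times S$ an \emph{open pair} if $x\neq y$ and $xy^{-1}\notin S$, that is, if $(x,1,y)$ is a $2$-geodesic. Then $(y,x)$ is open as well. The definitions give the following, which we use constantly.

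\begin{proposition}\label{prop:open}
If $\Aut(G,S)$ is transitive on $S$ and on open pairs, then $\Cay(G,S)$ is $2$-geodesic transitive. The converse holds for normal Cayley graphs. In that case the two entries of any open pair are interchanged by an element of $\Aut(G,S)$.
\end{proposition}

\section{Examples}\label{sec:examples}

Cycles, complete graphs and $\K_{4,4}$ are clearly $2$-arc transitive. The next three examples are also well known, and we indicate why they have the required property.

\begin{example}\label{ex:multi}
The graph $\K_{m[b]}$ is $2$-geodesic transitive, and it has a triangle if $m\geq3$.
\end{example}

Indeed, a $2$-geodesic has its ends in one part and its middle vertex in another, and $\Sy_b\wr\Sy_m$ is transitive on such triples and on arcs.

\begin{example}\label{ex:Hamming}
The Hamming graph $H(n,p)$ has vertex set $\ZZ_p^n$, two vectors being adjacent if they differ in exactly one coordinate. It is $2$-geodesic transitive, and so is $\ov{H(2,p)}$ for $p\geq3$. For $p\geq3$ these graphs have triangles, whereas the cube $H(3,2)$ has none and so is $2$-arc transitive.
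\end{example}

Here the group $\Sy_p\wr\Sy_n$ acts arc transitively, and the stabilizer of $0$ is $\Sy_{p-1}\wr\Sy_n$. Two non-adjacent neighbours of $0$ in $H(n,p)$ are vectors of weight $1$ with different supports. In $\ov{H(2,p)}$ they are vectors of weight $2$ that agree in exactly one coordinate. The stabilizer is transitive on the ordered pairs of either kind.

\begin{example}\label{ex:Schlafli}
The Schl\"afli graph has as vertices the $27$ lines of a cubic surface, two lines being adjacent if they are skew. This graph and its complement, of valencies $16$ and $10$, are the orbital graphs of the group in Proposition~{\rm\ref{prop:Gur}(2)}. Both have triangles and are $2$-geodesic transitive.
\end{example}

For the last assertion, which is also in \cite[Lemma~3.4]{Jin17}, recall the standard description of the lines (see, for instance, \cite{BvM}). The Weyl group $W(E_6)$ permutes them transitively with stabilizer $W(D_5)=\ZZ_2^4\rtimes\Sy_5$. The stabilizer acts on the $10$ lines meeting the fixed line as on the vectors $\pm e_1,\ldots,\pm e_5$, and two of these are skew unless they are opposite. It acts on the other $16$ lines as on the even-weight vectors of $\ZZ_2^5$, and two of these meet when they differ in four coordinates. So it is transitive on the ordered skew pairs in the first set and on the ordered meeting pairs in the second.

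The prime $2$ needs only a count.

\begin{proposition}\label{prop:two}
A $2$-geodesic transitive graph $\Ga$ of order $2$, $4$ or $8$ is a cycle, a complete graph, $H(3,2)$, $\K_{4,4}$ or $\K_{4[2]}$.
\end{proposition}

\begin{proof}
Leaving aside cycles and complete graphs, $\Ga$ has order $8$ and valency $k$ with $3\leq k\leq6$. Fix a vertex $v$ and put $k_2=|\Ga_2(v)|$. Each vertex of $\Ga(v)$ has the same number $\beta$ of neighbours in $\Ga_2(v)$, and any two vertices at distance $2$ have the same number $\mu\leq k$ of common neighbours. Thus $k\beta=k_2\mu$.

If $k\geq4$, then $\Ga$ has diameter $2$, so $k_2=7-k$ is coprime to $k$, and $\mu=k$. Non-adjacent vertices then have the same neighbours, so $\Ga$ is complete multipartite. Hence it is $\K_{4,4}$ or $\K_{4[2]}$.

Let $k=3$. The subgraph induced on $\Ga(v)$ is regular and is not a triangle, so it has no edge. Hence $k_2\mu=6$, with $k_2\leq4$. If $\mu=3$, then $\Ga\cong\K_{3,3}$, which has the wrong order. So $\mu=2$ and $k_2=3$. The edges between $\Ga(v)$ and $\Ga_2(v)$ form a hexagon, and the eighth vertex is joined to all of $\Ga_2(v)$. This is the cube.
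\end{proof}

\section{Cayley graphs on non-abelian groups of order $p^3$}\label{sec:nonabelian}

In this section $p$ is odd. A non-abelian group $G$ of order $p^3$ has centre $Z=G'$ of order $p$, and $G/Z\cong\ZZ_p^2$. Two elements commute if their images in $G/Z$ are linearly dependent, and they generate $G$ otherwise. We also note that
\begin{equation}\label{eq:invert}
\text{if an automorphism inverts $x$, $y$ and $xy^{-1}$, then $xy=yx$,}
\end{equation}
because the image of $xy^{-1}$ is both $x^{-1}y$ and $yx^{-1}$.

The group $E(p^3)$ has order $p^3$ and exponent $p$. Any two non-commuting elements $x,y$ of it generate it and satisfy the relations for $a,b$, so there is an automorphism $\sigma_{x,y}$ with $a\mapsto x$ and $b\mapsto y$. Put $\iota=\sigma_{a^{-1},b^{-1}}$. It fixes $c=[a^{-1},b^{-1}]$, and so centralizes $Z$.

\begin{lemma}\label{lem:families}
The set $S_2$ consists of all non-identity elements of $E(p^3)$ inverted by $\iota$. The graphs $\Cay(E(p^3),S_1)$ and $\Cay(E(p^3),S_2)$ have valencies $2(p-1)$ and $p^2-1$, and they are $2$-geodesic transitive but not $2$-arc transitive.
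\end{lemma}

\begin{proof}
If $\iota$ inverts both $g$ and $gz$ with $z\in Z$, then $z=z^{-1}$ and $z=1$. So each coset of $Z$ has at most one inverted element. Now $\iota$ inverts $a$, $b$, $b^jab^j$ and their powers, and $S_2$ meets every coset other than $Z$, since $(b^jab^j)^i\in a^ib^{2ij}Z$. This proves the first assertion and gives the valencies.

Let $S$ be $S_1$ or $S_2$, and let $x,y\in S$ be distinct. If they commute, then $y\in x^iZ$ for some $i$, so $y=x^i$ and $xy^{-1}\in S$. If they do not, then $xy^{-1}\notin S$ by \eqref{eq:invert}. So the open pairs are the non-commuting pairs in $S$. For such a pair, $\sigma_{x,y}$ preserves $S$. This is clear for $S_1$, and for $S_2$ it holds because $\sigma_{x,y}$ commutes with $\iota$. Thus $\Aut(E(p^3),S)$ is transitive on open pairs, and also on $S$, as every element of $S$ begins an open pair. Proposition~\ref{prop:open} now applies. Finally, the graph is not complete and contains the triangle $\{1,a,a^2\}$.
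\end{proof}

\begin{lemma}\label{lem:nonabelian}
Let $\Ga=\Cay(G,S)$ be a $2$-geodesic transitive normal Cayley graph on a non-abelian group $G$ of order $p^3$, and suppose that $\Ga$ is not complete multipartite. Then some isomorphism $G\to E(p^3)$ carries $S$ to $S_1$ or $S_2$.
\end{lemma}

\begin{proof}
Put $H=\Aut(G,S)$. The centre $Z$ of $G$ is an intransitive normal subgroup of $\Aut(\Ga)$, so by Lemma~\ref{lem:normal}
\begin{equation}\label{eq:coset}
\text{each coset of $Z$ contains at most one element of $S\cup\{1\}$.}
\end{equation}
In particular, if $x$ and $y$ do not commute, then $xy$ and $yx$ are not both in $S$.

Choose non-commuting $u,v\in S$. By the last remark, $(u,v^{-1})$ or $(v,u^{-1})$ is open. Since $H$ is transitive on open pairs, no open pair commutes.

Let $(x,y)$ be any open pair. An element of $H$ interchanging $x$ and $y$ interchanges $xy$ and $yx$. These are not both in $S$, so neither is. Hence $(x,y^{-1})$ is open. The same step, applied to $(y^{-1},x)$, shows that $(x^{-1},y^{-1})$ is open. So some $\tau\in H$ inverts both $x$ and $y$, and therefore inverts $G/Z$. For $s\in S$, the elements $s^\tau$ and $s^{-1}$ of $S$ lie in the same coset of $Z$. By \eqref{eq:coset}, $\tau$ inverts every element of $S$. It follows from \eqref{eq:invert} that every non-commuting pair in $S$ is open.

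If $s$ and $s^i$ lie in $S$, then the commuting pair $(s^i,s^{-1})$ is not open, so $s^{i+1}\in S\cup\{1\}$. By induction, $\la s\ra\subseteq S\cup\{1\}$. As $s^p\in Z$, \eqref{eq:coset} gives $s^p=1$. Thus $x$, $y$ and $[x,y]$ satisfy the relations of $E(p^3)$, and we may take $G=E(p^3)$, $x=a$, $y=b$ and $\tau=\iota$. Then $S_1\subseteq S\subseteq S_2$ by Lemma~\ref{lem:families}.

Suppose that $S\neq S_1$. By \eqref{eq:coset}, $S$ meets a coset $a^ib^jZ$ with $i,j\in\ZZ_p^*$. For any $k,l\in\ZZ_p^*$, some element of $H$ maps the open pair $(a^i,b^j)$ to the open pair $(a^k,b^l)$, so $S$ meets $a^kb^lZ$ too. Hence $|S|=p^2-1$ and $S=S_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:abelian}

The following lemma covers all abelian groups at once and does not assume primitivity.

\begin{lemma}\label{lem:abelian}
Let $\Ga=\Cay(G,S)$ be a $2$-geodesic transitive normal Cayley graph on an abelian group $G$ of order $p^n$, where $p$ is an odd prime and $n\leq3$. Then $\Ga$ is a cycle, a complete graph, a complete multipartite graph, $H(2,p)$ or $H(3,p)$.
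\end{lemma}

\begin{proof}
Write $G$ additively, put $H=\Aut(G,S)$, and assume that $\Ga$ is neither a cycle nor complete. All elements of $S$ have the same order, as $H$ is transitive on $S$.

\medskip
\noindent{\bf Claim 1:} $\la s\ra\subseteq S\cup\{0\}$ for every $s\in S$.

Suppose that this fails for $s$, and take the least $i\geq1$ with $(i+1)s\notin S\cup\{0\}$. Then $is\in S$, and $(is,-s)$ is an open pair of generators of $\la s\ra$. An element of $H$ interchanging them induces an automorphism of order $2$ of $\la s\ra$. As $p$ is odd, this is negation, and so $is=s$. By transitivity, the open pairs are exactly the pairs $(x,-x)$ with $x\in S$. In particular, $2x\notin S$ for all $x\in S$. Since $\Ga$ is not a cycle, there is $y\in S\setminus\{s,-s\}$. Neither $(s,-y)$ nor $(s,y)$ is open, so $s+y$ and $s-y$ lie in $S$. They differ by $2y$ and hence form an open pair. Therefore $s+y=-(s-y)$, which gives the contradiction $2s=0$.

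\medskip
By Claim~1 the elements of $S$ have order $p$, so $G$ is the vector space $\ZZ_p^n$. We work in its projective space, whose \emph{points} and \emph{lines} are the subspaces of dimension $1$ and $2$. Colour a point $\la x\ra$ \emph{black} if $x\in S$ and \emph{white} otherwise. The black points span $G$ and form one $H$-orbit. Call a line \emph{mixed} if it has at least two black points and at least one white point. Mixed lines exist, since an open pair spans one.

Let $X,Y$ be distinct black points and let $W$ be a white point on the line through them. Then $W=\la x-y\ra$ for some non-zero $x\in X$ and $y\in Y$, and $(x,y)$ is open. So $H$ is transitive on such triples $(X,Y,W)$. In particular, all mixed lines have the same number $m$ of black points.

\medskip
\noindent{\bf Claim 2:} $m=2$ or $m=p$.

Let $W$ be a white point of a mixed line $L$. Taking $W$ as the point at infinity, identify the other points of $L$ with $\ZZ_p$. Elements of $H$ fixing $L$ and $W$ then act by affine maps. Any two black points $\alpha,\beta\in\ZZ_p$ are interchanged by such an element, which must act as the reflection $t\mapsto\alpha+\beta-t$. If there is a third black point $\gamma$, then the reflections for $\alpha,\beta$ and for $\alpha,\gamma$ compose to a non-zero translation. This translation preserves colours, so $m=p$.

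\medskip
If $n=2$, there is only one line, and $\Ga$ is $H(2,p)$ for $m=2$ and $\K_{p[p]}$ for $m=p$. From now on $n=3$, so we are in a projective plane of order $p$.

\medskip
\noindent{\bf Case 1:} $m=p$.

Here a line with two black points has at most one white point. Let $L$ be a mixed line, with white point $W$, and choose a black point off $L$. Each of the $p$ lines joining it to a black point of $L$ has a third black point. So more than $p$ black points lie off $L$. Only $p$ lines other than $L$ pass through $W$, so one of them has two black points $X$ and $Y$. Every line through $X$ now has a second black point, namely $Y$ or its intersection with $L$. By transitivity, every black point has this property of $X$. Hence a line with two white points is entirely white. This says that $G\setminus S$ is a subspace, and $\Ga$ is complete multipartite with its cosets as parts.

\medskip
\noindent{\bf Case 2:} $m=2$.

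Here a line with three black points is entirely black. Suppose that such a \emph{black line} exists. Then every black point is on one. The black points are not all collinear, so there are two black lines. Their common point, and hence every black point, is on at least two black lines. So there is a triangle of black lines. Of the $p+1\geq4$ lines through a white point, one avoids the vertices of this triangle and therefore has three black points, a contradiction. Thus no three black points are collinear, and all linearly independent pairs in $S$ are open.

Take independent $x,y\in S$ and a non-square $\lambda\in\ZZ_p^*$. Some $g\in H$ maps $(x,y)$ to $(x,\lambda y)$. In a basis beginning with $x,y$, the matrix of $g$ is triangular. So $g^{p-1}$ is unitriangular, and $g^{p(p-1)}=1$ because $p\geq3$. Therefore $h=g^{p(p-1)/2}$ is an involution with $x^h=x$ and $y^h=-y$. Its two eigenspaces are a point $X$ and a line $L$. The point $X$ is $\la x\ra$ or $\la y\ra$, so it is black.

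As $h$ acts on $G/X$ as a scalar, it fixes every line through $X$. Such a line has at most one black point besides $X$, so $h$ fixes every black point. The black points other than $X$ thus lie on $L$, and there are at most two of them. Since the black points span $G$, they are three independent points, and $\Ga\cong H(3,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The product action of $\Sy_3\wr\Sy_n$ is primitive \cite[Lemma~2.7A]{DM}, so $H(2,3)$ and $H(3,3)$ have primitive automorphism groups. Conversely, let $\Aut(\Ga)$ be primitive. Then $\Ga$ is not complete multipartite. By Proposition~\ref{prop:two} and Lemma~\ref{lem:abelian}, $p$ is odd and $\Ga\cong H(n,p)$ with $n=2$ or $3$. Transposing two non-zero symbols in the first coordinate gives an automorphism with exactly $(p-2)p^{n-1}$ fixed vertices. By normality, automorphisms of $\Ga$ are affine maps of $\ZZ_p^n$, so this number is a power of $p$. Hence $p=3$.
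\end{proof}

In \cite{HFZY}, arc transitivity is a separate hypothesis of the two classification theorems, and it is not stated for Theorem~\ref{thm:affine}. This makes no difference. In a non-complete vertex-primitive graph, distinct vertices have distinct closed neighbourhoods of the same size. So every arc begins a $2$-geodesic, and transitivity on $2$-geodesics implies transitivity on arcs.

\section{Proofs of Theorems~\ref{thm:p2} and~\ref{thm:p3}}\label{sec:main}

It remains to reduce the problem to normal Cayley graphs.

\begin{lemma}\label{lem:reduction}
Let $\Ga$ be a $2$-geodesic transitive graph of order $p^n$, where $p$ is an odd prime and $n\leq3$, and suppose that $\Ga$ is neither complete nor complete multipartite. Then $A=\Aut(\Ga)$ has a regular normal subgroup, or $\Ga$ is $H(2,p)$, $\ov{H(2,p)}$, $H(3,p)$, the Schl\"afli graph or its complement.
\end{lemma}

\begin{proof}
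Let $N$ be maximal among the intransitive normal subgroups of $A$, possibly trivial, and let $\mathcal B$ be its set of orbits. By maximality, $A/N$ is faithful on $\mathcal B$. By Lemma~\ref{lem:normal}, $|N||\mathcal B|=p^n$. Let $M/N$ be a minimal normal subgroup of $A/N$. Again by maximality, $M$ is transitive on the vertices. If $M/N$ is abelian, then it is regular on $\mathcal B$, so $|M|=p^n$ and $M$ is a regular normal subgroup of $A$.

Otherwise $M/N=X_1/N\times\cdots\times X_r/N$, where the factors are non-abelian simple and are permuted transitively by $A$. Put $T_i=X_i'$. We claim that $X_i=N\times T_i$. This is trivial if $N=1$. If $N\neq1$, then $|N|$ and $|\mathcal B|$ belong to $\{p,p^2\}$. The orbits of $X_i/N$ on $\mathcal B$ have length $p$ or $p^2$, because it is a non-trivial normal subgroup of the transitive group $M/N$. So Lemma~\ref{lem:split} proves the claim.

The $T_i$ are thus distinct non-abelian simple normal subgroups of $M$, permuted transitively by $A$. They generate a normal subgroup $K=T_1\times\cdots\times T_r$ of $A$. As $K$ is not a $p$-group, it is not semiregular. By Lemma~\ref{lem:normal} it is transitive on the vertices.

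Fix a vertex $v$. The $T_i$ are normal in $K$ and conjugate in $A$, so their orbits $\Delta_i=v^{T_i}$ have a common length $p^e>1$. By Proposition~\ref{prop:Gur}, $(T_i)_v$ is maximal in $T_i$, and hence is its own normalizer in $T_i$. The projection of $K_v$ to $T_i$ normalizes $K_v\cap T_i=(T_i)_v$, so
\[
K_v=(T_1)_v\times\cdots\times(T_r)_v.
\]
We may therefore identify the vertex set with $\Delta_1\times\cdots\times\Delta_r$, with $K$ acting coordinatewise. In particular, $n=er$.

\medskip
\noindent{\bf Case 1:} $r=1$.

Since $\Ga$ is not complete, $K$ is not $2$-transitive. So Proposition~\ref{prop:Gur}(2) holds, and $\Ga$ is the Schl\"afli graph or its complement.

\medskip
\noindent{\bf Case 2:} $r\geq2$.

Now $e=1$, $r=n$, and each $T_i$ is $2$-transitive on $\Delta_i$. For vertices $u,w$, let $D(u,w)$ be the set of coordinates in which they differ. The group $K$ is transitive on the ordered pairs with a given set $D(u,w)$. Moreover, $D(u,w)$ is the least set $D$ for which $u$ and $w$ lie in one orbit of $\prod_{i\in D}T_i$. So $A$ acts on these sets according to its action on the factors $T_i$. A transitive group of degree $2$ or $3$ is transitive on the subsets of each size. Hence two ordered pairs of vertices lie in the same $A$-orbit if and only if they have the same Hamming distance $|D(u,w)|$.

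By arc transitivity, adjacency in $\Ga$ means being at some fixed Hamming distance $j$. For $n=2$ this gives $H(2,p)$ or $\ov{H(2,p)}$. Let $n=3$, and label each $\Delta_i$ by $\ZZ_p$. If $j=2$, then the $2$-geodesics $(110,000,120)$ and $(110,000,021)$ have ends at Hamming distances $1$ and $3$. If $j=3$, then the $2$-geodesics $(111,000,112)$ and $(111,000,122)$ have ends at Hamming distances $1$ and $2$. Both contradict $2$-geodesic transitivity. So $j=1$ and $\Ga\cong H(3,p)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:p2} and~\ref{thm:p3}]
By Section~\ref{sec:examples} and Lemma~\ref{lem:families}, every listed graph is $2$-geodesic transitive, and exactly those under (1) are $2$-arc transitive.

Conversely, let $\Ga$ be $2$-geodesic transitive of order $p^n$ with $1\leq n\leq3$. Proposition~\ref{prop:two} settles $p=2$, so let $p$ be odd. The complete and complete multipartite graphs of this order are all listed, so suppose that $\Ga$ is neither. By Lemma~\ref{lem:reduction}, $\Ga$ is listed or is a normal Cayley graph on a group $G$ of order $p^n$. If $G$ is abelian, then $\Ga$ is listed by Lemma~\ref{lem:abelian}. If not, then $n=3$, and Lemma~\ref{lem:nonabelian} shows that $\Ga$ is as in Theorem~\ref{thm:p3}(2)(iv).

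Finally, let $\Ga=\Cay(E(p^3),S_i)$ with $i=1$ or $2$. Its valency, $2(p-1)$ or $p^2-1$, differs from those of the graphs of order $p^3$ outside (iv), which are $2$, $3(p-1)$, $p^3-p^2$, $p^3-p$, $p^3-1$ and, for $p=3$, $10$ and $16$. So for this graph the preceding argument must end in Lemma~\ref{lem:nonabelian}. That lemma shows that $\Cay(E(p^3),S_j)$ is normal and isomorphic to $\Ga$ for some $j$, and comparing valencies gives $j=i$. Thus both graphs in (iv) are normal.
\end{proof}

\end{document}
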